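\documentclass[headings=small,paper=a4]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,booktabs,hyperref}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\res}{\mathbf{r}}
\newcommand{\bx}{\boxtimes}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
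\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\simi}{sim}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\av}{av}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{\large Parahoric Restriction for GSp(4) from Jacquet Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
R\"osner has tabulated the parahoric restrictions of the non-cuspidal irreducible
representations of $\GSp(4,F)$ over a $p$-adic field $F$. We give a short proof of his
tables, for every $p$ and including the signs in the ramified cases. Endoscopic character
identities and newform theory are replaced by Jacquet modules, one Whittaker integral and
one identity between two Hecke operators.
\end{abstract}

\section{Introduction}
Let $G$ be the group of rational points of a connected reductive group over a finite
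extension $F$ of $\QQ_p$. In an admissible complex representation of $G$, the vectors fixed
by the pro-unipotent radical $\sX^+$ of a parahoric subgroup $\sX$ carry an action of the
finite reductive group $\sX/\sX^+$. The resulting functor
\[
\res_{\sX}:\Rep(G)\to\Rep(\sX/\sX^+),\qquad \rho\mapsto\rho^{\sX^+},
\]
is called \emph{parahoric restriction}.

For $G=\GSp(4,F)$, R\"osner \cite{R} has computed it on all non-cuspidal irreducible
representations.\footnote{Part of the hyperspecial case is due to Breeding-Allison
\cite{Br}.} Such information is used to count fixed vectors under congruence subgroups and
to count Siegel modular forms \cite{Co2,RSY}. We give a simpler proof of R\"osner's theorem.

\subsection{Main result}
Up to conjugacy, $\GSp(4,F)$ has five parahoric subgroups: the hyperspecial subgroup $\sK$,
the paramodular subgroup $\sJ$, and the Iwahori, Siegel and Klingen parahorics
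$\sB,\sP,\sQ$.

\begin{theorem}[R\"osner]\label{thm}
Let $\rho$ be an irreducible subquotient of the parabolic induction to $\GSp(4,F)$ of an
irreducible cuspidal representation of depth zero of a proper Levi subgroup.

i) Table~\ref{tab:K} gives $\res_{\sK}(\rho)$.

ii) Table~\ref{tab:BPQ} gives $\res_{\sB}(\rho)$, $\res_{\sQ}(\rho)$ and $\res_{\sP}(\rho)$.

iii) Table~\ref{tab:J} gives $\res_{\sJ}(\rho)$.
\end{theorem}

Section~\ref{sec:proof} contains the proof and Section~\ref{sec:tables} the tables.

For induced representations the theorem is Mackey theory. The difficulty is to distribute
the constituents of a finite induced representation among those of a reducible $p$-adic one.
Jacquet modules alone do not decide this; they coincide for types VIIIa and VIIIb, for
example. The proof in \cite{R} uses endoscopic character identities for types VI and VIII and
paramodular newforms for type XI. For type IX and for the paramodular restriction of type V
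it relies on the thesis \cite{Rth}.

We use none of these. At $\sK$, Frobenius reciprocity settles types V and VI, and one
Whittaker integral settles VIII, IX and XI together. We then \emph{deduce} the restriction at
$\sJ$ from the restriction at $\sK$. Each of the two groups provides a Hecke operator on
$\rho^{\sQ^+}$, and the product of these operators is a scalar that can be read off from the
Jacquet module (Lemma~\ref{lem:hecke}).\footnote{This factorization is familiar from Morris'
depth zero Hecke algebras \cite{Mo}. It is commonly used to compute reducibility points from
finite groups, as by Lust and Stevens \cite{LS}. We use it in the opposite direction.}

From \cite{R} we keep the notation and three elementary steps, with proofs: the Mackey
formulas, the reduction to one member of each family, and the Atkin--Lehner symmetry. We
quote the classification of the non-cuspidal representations with their Jacquet modules, the
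decomposition of induced characters of $\GSp(4,q)$, standard facts on $\GL(2)$, and two
general theorems, due to Moy--Prasad and to Rodier.

\section{Preliminaries}
Write $\fo$ for the integers of $F$, $\fp=\varpi\fo$ for the maximal ideal,
$\FF_q=\fo/\fp$, and $\nu$ for the absolute value with $\nu(\varpi)=q^{-1}$. Let $\psi$ be an
additive character of $F$ that is trivial on $\fp$ and induces a non-trivial character
$\wt\psi$ of $\FF_q$. Parabolic induction and Jacquet modules are normalized, while $\rho_N$
is the plain space of $N$-coinvariants. Averaging over a compact group $C$ is written
$\av_C$.

\subsection{The parahoric restriction functor}
The functor $\res_\sX$ is exact and its target is semisimple. It can therefore be applied to
identities in the Grothendieck group. It is related to Jacquet's functor as follows.

\begin{proposition}[Moy and Prasad {\cite[Prop.~6.7]{MP}}]\label{prop:MP}
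Let $G$ be split and let $\sX$ be attached to a facet in the apartment of a maximal split
torus $T$. Let $MN$ be a parabolic subgroup such that the roots of its Levi factor
$M\supseteq T$ are those which are constant on the facet. For admissible $\rho$, the
projection $\rho\to\rho_N$ restricts to an $(M\cap\sX)$-isomorphism
$\rho^{\sX^+}\cong(\rho_N)^{M\cap\sX^+}$.
\end{proposition}

\subsection{Parahoric restriction for \texorpdfstring{$\GL(1)$ and $\GL(2)$}{GL(1) and GL(2)}}
\label{ss:GL}
Let $M$ be a product of copies of $\GL(1,F)$ and $\GL(2,F)$, and let $M^+$ be the kernel of
$M(\fo)\to M(\FF_q)$. The \emph{reduction} of a representation $\sigma$ of $M$ is the
representation $\wt\sigma=\sigma^{M^+}$ of $M(\FF_q)$. From now on, characters of $F^\times$
are trivial on $1+\fp$, so they reduce to characters of $\FF_q^\times$. By the Iwasawa
decomposition and exactness, the representations $\mu_1\times\mu_2$, $\mu\one$ and $\mu\St$ of
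$\GL(2,F)$ reduce to $\wt\mu_1\times\wt\mu_2$, $\wt\mu\one$ and $\wt\mu\St$. Over $\FF_q$ one
has $1\times1=\one+\St$.

The letter $\xi$ stands for a non-trivial quadratic character of $F^\times$. It is either the
unramified one $\xi_u$ or, for odd $q$, a ramified one $\xi_t$. The reduction of $\xi_t$ is
the quadratic character $\lambda_0$ of $\FF_q^\times$.

The letter $\pi$ stands for an irreducible cuspidal representation of $\GL(2,F)$ of depth
zero. Then $\wt\pi$ is irreducible and cuspidal, and $\pi$ is compactly induced from the
action of $F^\times\GL(2,\fo)$ on $\wt\pi$ \cite[\S11, \S14]{BH}. As $\xi_u\circ\det$ is
trivial on this subgroup, we always have $\xi_u\pi\cong\pi$.

\subsection{The group \texorpdfstring{$\GSp(4)$}{GSp(4)}}
Let $G=\GSp(4,F)$ be the similitude group of the form $\mat{0}{I_2}{-I_2}{0}$ in the basis
$e_1,\dots,e_4$, with multiplier $\simi$. Let $P$ and $Q$ be the stabilizers of $Fe_1+Fe_2$
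and $Fe_1$, and let $B=P\cap Q$. On the standard Levi factors of $B$, $P$, $Q$ we use the
coordinates
\[
(x_{11},x_{22},\simi x),\qquad
\bigl(\mat{x_{11}}{x_{12}}{x_{21}}{x_{22}},\simi x\bigr),\qquad
\bigl(x_{11},\mat{x_{22}}{x_{24}}{x_{42}}{x_{44}}\bigr).
\]
The induced representations are written $\mu_1\times\mu_2\rtimes\mu_0$, $\sigma\rtimes\mu$
and $\mu\rtimes\sigma$. The unipotent radicals are $N_B,N_P,N_Q$. Genericity refers to the
character $\psi(n)=\psi(n_{12}+n_{24})$ of $N_B$. For $2\times2$ matrices $a,b$ with the same
non-zero determinant, $\iota(a,b)\in G$ acts by $a$ in the basis $e_1,e_3$ and by $b$ in the
basis $e_2,e_4$. The same notation applies over $\FF_q$, with $\wt\psi$ in place of $\psi$.

Put $\sK=\GSp(4,\fo)$, so that $\sK/\sK^+=\GSp(4,q)$. For $R=MN\in\{B,P,Q\}$, the parahoric
$\sR\in\{\sB,\sP,\sQ\}$ is the preimage of $R(\FF_q)$ in $\sK$. Its radical
$\sR^+=N(\fo)M^+N^-(\fp)$ is the preimage of $N(\FF_q)$; here $N^-$ is opposite to $N$. By
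Proposition~\ref{prop:MP},
\begin{equation}\label{eq:MP}
\res_{\sR}(\rho)=\res_\sK(\rho)^{N(\FF_q)}
\quad\text{is the reduction of the Jacquet module of $\rho$ along $R$.}
\end{equation}

The paramodular group and its radical consist of the $x\in G$ with $\simi x\in\fo^\times$ of
the shapes
\[
\sJ:\begin{pmatrix}\fo&\fo&\fp^{-1}&\fo\\ \fp&\fo&\fo&\fo\\ \fp&\fp&\fo&\fp\\
\fp&\fo&\fo&\fo\end{pmatrix},\qquad
\sJ^+:\begin{pmatrix}1+\fp&\fo&\fo&\fo\\ \fp&1+\fp&\fo&\fp\\ \fp^2&\fp&1+\fp&\fp\\
\fp&\fp&\fo&1+\fp\end{pmatrix}.
\]
With $d=\diag(1,\varpi)$, the rule $\iota(dad^{-1},b)\mapsto(a,b)\bmod\fp$ identifies
$\sJ/\sJ^+$ with
\[
H=\{(a,b)\in\GL(2,q)^2\mid\det a=\det b\}.
\]
Let $U$ and $U^-$ be the upper and lower unipotent subgroups of $\SL(2,q)$. We have
$\sJ^+\subset\sQ^+\subset\sQ\subset\sJ$. The image of $\sQ$ in $H$ consists of the pairs with
$a$ lower triangular, and the image of $\sQ^+$ is $U^-\times1$. Hence
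\begin{equation}\label{eq:JQ}
\res_\sQ(\rho)=\res_\sJ(\rho)^{U^-\times1}.
\end{equation}

For a representation $Y$ of $H$, define its \emph{flip} by $Y^*(a,b)=Y(b,a)$. With
$j=\mat0110$, the Atkin--Lehner element $u_1=\mat{0}{j}{\varpi j}{0}$ normalizes $\sJ$. It
acts on $H$ by $(a,b)\mapsto(jbj,jaj)$. Since $(j,j)\in H$, it follows that
\begin{equation}\label{eq:flip}
\res_\sJ(\rho)^*\cong\res_\sJ(\rho).
\end{equation}

\subsection{The non-cuspidal representations}\label{ss:class}
We use the classification of Sally and Tadi\'c \cite{ST} in the form given in
\cite[\S2.2]{RS}. Each $\rho$ in Theorem~\ref{thm} is the twist by a character
$\mu_0\circ\simi$ of a representation listed in Table~\ref{tab:K}. Type IX exists whenever
$\xi\pi\cong\pi$, and type XI whenever $\pi$ has trivial central character. Types I, II, III,
VII and X are induced. The others satisfy the following identities in the Grothendieck group.
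\begin{equation}\label{eq:rel}
\begin{aligned}
\mathrm{IVb+IVd}&=\nu^{3/2}\one\rtimes\nu^{-3/2},&
\mathrm{VIa+VIb}&=1\rtimes\St,\\
\mathrm{IVc+IVd}&=\nu^2\rtimes\nu^{-1}\one,&
\mathrm{VIb+VId}&=\nu^{1/2}\one\rtimes\nu^{-1/2},\\
\mathrm{IVa+IVb}&=\nu^2\rtimes\nu^{-1}\St,&
\mathrm{VIc+VId}&=1\rtimes\one,\\
\mathrm{Vb+Vd}&=\nu^{1/2}\xi\one\rtimes\nu^{-1/2}\xi,\quad&
\mathrm{VIIIa+VIIIb}&=1\rtimes\pi,\\
\mathrm{Vc+Vd}&=\nu^{1/2}\xi\one\rtimes\nu^{-1/2},&
\mathrm{IXa+IXb}&=\nu\xi\rtimes\nu^{-1/2}\pi,\\
\mathrm{Va+Vb}&=\nu^{1/2}\xi\St\rtimes\nu^{-1/2},&
\mathrm{XIa+XIb}&=\nu^{1/2}\pi\rtimes\nu^{-1/2}.
\end{aligned}
\end{equation}
Types VIIIb, IXb and XIb are not generic \cite[Table A.1]{RS}. The semisimplified Jacquet
modules of all types are listed in \cite[Tables A.3, A.4]{RS}. For parts i) and iii) we need
five of them:
\begin{equation}\label{eq:jac}
\begin{array}{lll}
&\text{along }P&\text{along }Q\\[2pt]
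\mathrm{Vd}&\nu^{-1/2}\xi\one\bx(\nu^{1/2}+\nu^{1/2}\xi)\qquad
 &\nu^{-1}\xi\bx\nu^{1/2}(\xi\times1)\\
\mathrm{VIb}&\nu^{1/2}\one\bx\nu^{-1/2}&1\bx\St\\
\mathrm{VIIIb}\quad&0&1\bx\pi\\
\mathrm{IXb}&0&\nu^{-1}\xi\bx\nu^{1/2}\pi\\
\mathrm{XIb}&\nu^{-1/2}\pi\bx\nu^{1/2}&0
\end{array}
\end{equation}

\subsection{The finite Levi quotients}\label{ss:finite}
In Shinoda's notation \cite{Sh} for odd $q$, induced representations of $\GSp(4,q)$ decompose
into irreducibles as follows.
\begin{equation}\label{eq:fin}
\begin{aligned}
\one\rtimes1&=\theta_0+\theta_1+\theta_3,&
\lambda_0\one\rtimes\lambda_0&=\tau_1+\tau_2,&
1\rtimes\wt\pi&=\chi_7+\chi_8,\\
\St\rtimes1&=\theta_1+\theta_4+\theta_5,&
\lambda_0\one\rtimes1&=\tau_1+\lambda_0\tau_2,&
\lambda_0\rtimes\wt\pi&=\tau_4+\tau_5,\\
1\rtimes\one&=\theta_0+\theta_1+\theta_4,&
\lambda_0\St\rtimes1&=\tau_2+\tau_3,&
\wt\pi\rtimes1&=\chi_5+\chi_6,\\
1\rtimes\St&=\theta_1+\theta_3+\theta_5.
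\end{aligned}
\end{equation}
The formula for $\lambda_0\rtimes\wt\pi$ assumes $\lambda_0\wt\pi\cong\wt\pi$, and that for
$\wt\pi\rtimes1$ assumes trivial central character. Here $\theta_0$ is trivial,
$\dim\tau_1=q^2+1$ and $\dim\tau_4=q^2-1$.

For even $q$ the identities without $\lambda_0$ hold as well \cite{En}. We keep the same names
in the proof, although Enomoto writes
$\theta_2,\theta_3,\theta_4,\chi_8,\chi_{12},\chi_9,\chi_{13}$ for the restrictions of
$\theta_3,\theta_4,\theta_5,\chi_5,\chi_6,\chi_7,\chi_8$ to $\Sp(4,q)$. For every $q$, the
smaller summands $\chi_7,\tau_4,\chi_5$ in the last column of \eqref{eq:fin} are not generic;
see for instance \cite[Tables 1, 3]{Co1}.

The restriction of $\sigma_1\bx\sigma_2$ from $\GL(2,q)^2$ to $H$ is written
$[\sigma_1,\sigma_2]$. Let $q$ be odd and fix a non-square $\zeta\in\FF_q^\times$. An
irreducible $\sigma\cong\lambda_0\sigma$ of $\GL(2,q)$ contains each non-trivial character of
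$U$ once. On $\SL(2,q)$ it splits into two irreducibles $\sigma^\pm$, which are exchanged by
$\diag(\zeta,1)$. We label them so that $\sigma^+$ contains $\wt\psi(x)$ and $\sigma^-$
contains $\wt\psi(\zeta x)$. This applies in particular to
\[
\kappa=1\times\lambda_0 .
\]
For two such representations, $[\sigma_1,\sigma_2]$ is the sum of two irreducibles
$[\sigma_1,\sigma_2]_\pm$ with
\begin{equation}\label{eq:pm}
[\sigma_1,\sigma_2]_\pm\big|_{\SL(2,q)^2}
=\sigma_1^\pm\bx\sigma_2^++\sigma_1^\mp\bx\sigma_2^-.
\end{equation}
Thus $[\sigma_1,\sigma_2]_+$ is the summand containing the character $\wt\psi(x+y)$ of
$U\times U$, and the flip of $[\sigma_1,\sigma_2]_\pm$ is $[\sigma_2,\sigma_1]_\pm$.

Put $s=\mat01{-1}0$. Each of the representations $Z=\one,\St,\kappa^\pm$ of $\SL(2,q)$ has a
single $U$-fixed line. Set $c(Z)=\langle sv,v\rangle$, where $v\in Z^U$ is a unit vector for
an invariant inner product.

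\begin{lemma}\label{lem:SL2}
The operator $\av_{U^-}s$ acts on $Z^{U^-}$ by $c(Z)$, and $\av_Us^{-1}$ acts on $Z^U$ by
$\overline{c(Z)}$. Moreover
\[
c(\one)=1,\qquad c(\St)=-1/q,\qquad c(\kappa^-)=-c(\kappa^+).
\]
\end{lemma}
\begin{proof}
The first sentence holds because averaging is orthogonal projection and $sv$ spans
$Z^{U^-}$. Realize $\St$ in the functions on $\mathbb P^1(\FF_q)$. Its $U$-fixed line is
spanned by the function $f$ with value $q$ at infinity and $-1$ elsewhere. Here
$\langle sf,f\rangle=-(q+1)$ and $\langle f,f\rangle=q(q+1)$. Finally, conjugation by
$\diag(\zeta,1)$ exchanges $\kappa^\pm$, preserves $U$, and replaces $s$ by
$\diag(\zeta,\zeta^{-1})s$. The diagonal factor acts on $\kappa^U$ by
$\lambda_0(\zeta)=-1$.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{sec:proof}

\begin{proposition}\label{prop:ind}
Let $\sigma$ be an admissible representation of $\GL(2,F)$ and $\mu$ a character of
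$F^\times$. Then
\begin{align*}
\res_\sK(\mu\rtimes\sigma)&=\wt\mu\rtimes\wt\sigma,&
\res_\sJ(\mu\rtimes\sigma)&=[1\times\wt\mu,\wt\sigma]+[\wt\sigma,1\times\wt\mu],\\
\res_\sK(\sigma\rtimes\mu)&=\wt\sigma\rtimes\wt\mu,&
\res_\sJ(\sigma\rtimes\mu)&=\textstyle\sum\wt\mu\,[1\times\alpha,1\times\beta],
\end{align*}
where $\alpha\bx\beta$ runs over the torus characters in $\wt\sigma^U$, with multiplicity.
\end{proposition}
\begin{proof}
Consider a representation induced from $R$. The $\sX^+$-fixed functions supported on $R\sX$
form the representation of $\sX/\sX^+$ induced from the image of $R\cap\sX$, which acts on the
$(R\cap\sX^+)$-invariants of the inducing representation. Since $G=R\sK$, this gives the
formulas for $\sK$.

The group $\sJ$ contains $\sB$ and representatives of the two reflections in long roots. These
generate a subgroup of index two in the Weyl group $W$. The other coset is represented by
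$u_1$, and also by $\diag(j,j)\in P$. So $G=BW\sB$ gives $G=P\sJ=Q\sJ\cup Q\sJ u_1$. This
union is disjoint: $\sJ$ preserves the lattice $L=\fo\oplus\fo\oplus\fp\oplus\fo$, and $e_1$
lies in the radical of the form on $L/\fp L$ while $e_2$ does not.

The image of $Q\cap\sJ$ in $H$ consists of the $(a,b)$ with $a$ upper triangular. It acts
through $(a_{11},b)$ on the $(Q\cap\sJ^+)$-invariants $\wt\mu\bx\wt\sigma$. Hence $Q\sJ$
contributes $[1\times\wt\mu,\wt\sigma]$, and $Q\sJ u_1$ contributes the flip. The image of
$P\cap\sJ$ consists of the pairs of upper triangular matrices. It acts through
$(\diag(a_{11},b_{11}),\det a)$ on the $(P\cap\sJ^+)$-invariants $\wt\sigma^U\bx\wt\mu$, which
gives the last formula.
\end{proof}

Since $\simi(\sX^+)\subseteq1+\fp$, twisting $\rho$ by $\mu_0$ twists $\res_\sX(\rho)$ by
$\wt\mu_0$. We may thus take $\mu_0=1$. Proposition~\ref{prop:ind} gives rows I, II, III, VII
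and X of Tables~\ref{tab:K} and~\ref{tab:J}. It also gives the restriction of every right hand
side in \eqref{eq:rel}. Hence one member of each remaining family determines the others by
subtraction, using \eqref{eq:fin} at $\sK$. Type IVd is the trivial representation. So it
suffices to prove i) and iii) for the five types in \eqref{eq:jac}.

The next lemma adapts to reducible induced representations a comparison between finite and
$p$-adic Whittaker models that is known in the cuspidal and irreducibly induced cases
\cite[Lemma 6.1.2]{DR}, \cite{MR}.

\begin{lemma}\label{lem:whit}
Let $I=\Ind_R^G\sigma$, where $R=MN$ is $P$ or $Q$ and $\sigma$ is an irreducible cuspidal
representation of $M$ of depth zero. If $\rho\subseteq I$ is not generic, then
$\res_\sK(I)/\res_\sK(\rho)$ is generic.
\end{lemma}
\begin{proof}
After conjugating $\sigma$ by the long Weyl element, we may assume that $I$ is induced from
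$R^-=MN^-$. Put $N_M=N_B\cap M$. Cuspidal representations of $\GL(2,q)$ are generic. So there
are a vector $v\in\wt\sigma$ and a linear form $v^*$ on $\wt\sigma$, both
$\psi$-equivariant under $N_M(\fo)$, with $v^*(v)=1$. Realize $\sigma$ by compact induction in
functions $\phi:M\to\wt\sigma$. Then
\[
\ell_\sigma(\phi)=\int_{N_M}v^*(\phi(n))\,\psi(n)^{-1}\,dn
\]
is a Whittaker functional on $\sigma$. The support of $v\in\wt\sigma\subset\sigma$ meets $N_M$
in $N_M(\fo)$, so $\ell_\sigma(v)\neq0$. By Rodier's theorem \cite{Ro}, \cite[\S1]{CS}, there
is a Whittaker functional $\ell$ on $I$ such that
\[
\ell(f)=\int_N\ell_\sigma(f(n))\,\psi(n)^{-1}\,dn
\qquad\text{whenever $f$ is supported in $R^-N$.}
\]
Inflate $\wt\psi$ from $N_B(\FF_q)$ to $\sB^+$. Let $f\in I$ have support
$R^-\sB^+=R^-N(\fo)$ and satisfy $f(k)=\wt\psi(k)v$ for $k\in\sB^+$. This is well defined
because $R^-\cap\sB^+$ acts on $v$ by $\wt\psi$. Then $f$ lies in $\res_\sK(I)$ and transforms
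by $\wt\psi$ under $N_B(\FF_q)$. Moreover
$\ell(f)=\mathrm{vol}(N(\fo))\,\ell_\sigma(v)\neq0$. As $\ell$ vanishes on $\rho$, we have
$f\notin\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm} i)]
Let $\rho$ be of type VIIIb, IXb or XIb. By Frobenius reciprocity it embeds into the
representation $I$ induced from its non-zero Jacquet module in \eqref{eq:jac}. Then
$\res_\sK(I)$ is $\chi_7+\chi_8$, $\tau_4+\tau_5$ or $\chi_5+\chi_6$, respectively. The
subrepresentation $\res_\sK(\rho)$ is non-zero by \eqref{eq:MP}, and the quotient by it is
generic by Lemma~\ref{lem:whit}. Hence $\res_\sK(\rho)$ is the non-generic summand $\chi_7$,
$\tau_4$ or $\chi_5$.

Let $\rho$ be of type Vd or VIb, and put $\eta=\wt\xi$ or $\eta=1$, respectively. By
\eqref{eq:rel}, $\res_\sK(\rho)$ is contained in $\eta\one\rtimes1$. By \eqref{eq:MP} and
\eqref{eq:jac}, $\res_\sP(\rho)$ is a non-zero sum of one-dimensional representations.
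Frobenius reciprocity shows that $\res_\sK(\rho)$ has no constituent in common with
$\eta\St\rtimes\eta$. For $\eta=\lambda_0$ this excludes $\lambda_0\tau_2$ and leaves
$\res_\sK(\rho)=\tau_1$. For $\eta=1$ it excludes $\theta_1$ and leaves
$\res_\sK(\rho)\subseteq\theta_0+\theta_3$. In that case the number of constituents is
\[
\dim\Hom(\res_\sK(\rho),\one\rtimes1)=\dim\Hom(\res_\sP(\rho),\one\bx1).
\]
It is two for Vd, which gives $\theta_0+\theta_3$. It is one for VIb, and
$\res_\sQ(\rho)=1\bx\St$ rules out $\theta_0$, which gives $\theta_3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm} ii)]
By \eqref{eq:MP}, the columns for $\sP$ and $\sQ$ are the reductions of the Jacquet modules in
\cite[Tables A.3, A.4]{RS}. By Section~\ref{ss:GL}, one reduces an entry by deleting the
powers of $\nu$ and putting a tilde on the other characters and on $\pi$. For instance, the
module $\nu^{3/2}\one\bx\nu^{-3/2}+(\nu\times\nu^{-2})\bx\nu^{1/2}$ of type IVb becomes
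$(2\cdot\one+\St)\bx1$. The column for $\sB$ follows from
$\res_\sB(\rho)=\res_\sP(\rho)^U$.
\end{proof}

To pass from $\sK$ to $\sJ$, put $w=\iota(s,1)\in\sK$ and $s_0=\iota(dsd^{-1},1)\in\sJ$.
Define two operators on $E=\rho^{\sQ^+}$ by
\[
T_\sK=\av_{\sQ^+}w^{-1},\qquad T_\sJ=\av_{\sQ^+}s_0 .
\]
The first depends only on $\res_\sK(\rho)$. Under \eqref{eq:JQ}, the second is the operator
$\av_{U^-}s$ of Lemma~\ref{lem:SL2}, acting through the first factor of $H$.

\begin{lemma}\label{lem:hecke}
If the Jacquet module of $\rho$ along $Q$ is $\mu\bx\sigma$, then
\[
T_\sK T_\sJ=T_\sJ T_\sK=q^{-2}\mu(\varpi).
\]
\end{lemma}
\begin{proof}
Let $v\in E$. Since $s_0v$ is fixed by $\sJ^+$, the vector $T_\sJ v$ is the average of
$ns_0v$ over $n=\iota(\mat10y1,1)$ with $y\in\fp$. All $w^{-1}nw$ lie in $\sQ^+$, so
\[
T_\sK T_\sJ v=\av_{\sQ^+}(tv)\qquad\text{for}\qquad
t=w^{-1}s_0=\diag(\varpi,1,\varpi^{-1},1).
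\]
Write $Q=MN$. The vector $tv$ is fixed by $M^+N^-(\fp)$. Thus
$\av_{\sQ^+}(tv)=\av_{N(\fo)}(tv)$, and this has the same image in $\rho_N$ as $tv$. On
$\rho_N$ the element $t$ acts by $\delta_Q^{1/2}(t)\mu(\varpi)=q^{-2}\mu(\varpi)$. Since $E$
injects into $\rho_N$ by Proposition~\ref{prop:MP}, $T_\sK T_\sJ$ is this non-zero scalar. As
$E$ is finite-dimensional, the two factors commute.
\end{proof}

In the ramified cases we find $T_\sK$ by counting dimensions. The idea is Howe's notion of
rank \cite{Ho}.\footnote{That $\tau_1$ and $\tau_4$ have rank one can also be seen in
\cite[Table 1]{Co1}.}

\begin{lemma}\label{lem:rank}
Let $q$ be odd and let $V$ be a representation of $\GSp(4,q)$ with $\dim V\le q^2+1$. Suppose
$0\neq v\in V$ is fixed by $N_Q(\FF_q)$ and satisfies
\[
\iota\bigl(\diag(a,a^{-1}),\mat1y01\bigr)v=\lambda_0(a)\wt\psi(y)v
\qquad(a\in\FF_q^\times,\ y\in\FF_q).
\]
Then $v$ generates $\kappa^+$ under $\iota(\SL(2,q),1)$.
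\end{lemma}
\begin{proof}
The characters of $N_P(\FF_q)$ are $\mat{I_2}{A}{0}{I_2}\mapsto\wt\psi(\tr SA)$ for symmetric
matrices $S$. By the action of the Levi factor, the set of $S$ occurring in $V$ is stable under
$S\mapsto z\,g^tSg$ for $z\in\FF_q^\times$ and $g\in\GL(2,q)$. The vector $v$ belongs to
$S=\diag(0,1)$, so all $q^2-1$ matrices of rank one occur. At most two dimensions are left. An
invertible $S$ has at least $q\geq3$ conjugates, as one sees by diagonalizing it and taking
$g\in U$. Hence no invertible $S$ occurs.

By Frobenius reciprocity, $v$ generates a quotient of $\kappa^++\kappa^-$ under
$\iota(\SL(2,q),1)$, and $\iota(1,U)$ acts on this space by $\wt\psi$. If it contained
$\kappa^-$, the character $\wt\psi(\zeta x+y)$ of $\iota(U,U)$ would occur in $V$. Then so
would some $S=\mat\zeta bb1$. But $\det S=\zeta-b^2\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm} iii)]
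For type XIb, Proposition~\ref{prop:ind} gives zero because $\wt\pi^U=0$. The other four types
in \eqref{eq:jac} have an irreducible Jacquet module $\mu\bx\sigma$ along $Q$. Thus
$E\cong\wt\mu\bx\wt\sigma$, and $\rho$ embeds into $\mu\rtimes\sigma$.

Let $Y\subseteq\res_\sJ(\rho)$ be the subrepresentation generated by $E$. By \eqref{eq:JQ} it
is the sum of all constituents with non-zero $(U^-\times1)$-invariants, and its length is at
most that of $E$. The representation $[1\times\wt\mu,\wt\sigma]$ is induced from the action of
$\sQ/\sJ^+$ on $E$. So $Y$ is a quotient of it, and all its constituents have non-zero
$(U^-\times1)$-invariants. By Proposition~\ref{prop:ind} and \eqref{eq:flip}, every
constituent of $\res_\sJ(\rho)$ therefore occurs in $Y$ or in $Y^*$, with the same
multiplicity. It remains to find $Y$.

\emph{Type VIb.} Here $Y$ is $[\St,\St]$ or $[\one,\St]$. In the second case the flip
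$[\St,\one]$ would lie in $Y$ too. So $Y=[\St,\St]$.

\emph{Type Vd with $\xi=\xi_u$.} Here $Y$ is a quotient of $[\one+\St,\one+\St]$ of length at
most two. By i) there is a $\sK$-fixed vector $v\neq0$. It satisfies $T_\sK v=v$, so
$T_\sJ v=-v/q$ by Lemma~\ref{lem:hecke}. As $v$ is fixed by $1\times\SL(2,q)$,
Lemma~\ref{lem:SL2} places it in $[\St,\one]$. By \eqref{eq:flip},
$Y=[\St,\one]+[\one,\St]$.

\emph{Types VIIIb and IXb with $\xi=\xi_u$.} Both types exist for every $\pi$, since
$\xi_u\pi\cong\pi$, and we treat them together. Write $Y=[Z,\wt\pi]$ for VIIIb and
$Y=[Z',\wt\pi]$ for IXb, with $Z,Z'\in\{\one,\St\}$. Then $T_\sJ$ is the scalar $c(Z)$ or
$c(Z')$, so by Lemma~\ref{lem:hecke} $T_\sK$ is the scalar
\[
q^{-2}/c(Z)\qquad\text{or}\qquad-q^{-1}/c(Z'),
\]
respectively. By i), both representations restrict to the same $\chi_7$ at $\sK$. The two
scalars are therefore equal, that is, $c(Z')=-q\,c(Z)$. Lemma~\ref{lem:SL2} forces $Z=\St$ and
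$Z'=\one$.

\emph{Types Vd and IXb with $\xi=\xi_t$.} Now $\wt\sigma$ is $\kappa$ or $\wt\pi$. It is
irreducible and isomorphic to $\lambda_0\wt\sigma$, so $Y=[\kappa,\wt\sigma]_\varepsilon$ for
a sign $\varepsilon$. Choose $0\neq v\in E$ on which $1\times U$ acts by $\wt\psi$, and put
$c=c(\kappa^+)$. By \eqref{eq:pm}, $v$ lies in $\kappa^\varepsilon\bx\wt\sigma^+$. Hence
$T_\sJ v=\varepsilon c\,v$ by Lemma~\ref{lem:SL2}.

By i), $\res_\sK(\rho)$ is $\tau_1$ or $\tau_4$, so Lemma~\ref{lem:rank} applies to $v$.
Together with Lemma~\ref{lem:SL2} it gives $\av_{\iota(U,1)}w^{-1}v=\bar c\,v$. Averaging
further over $\sQ^+$ yields $T_\sK v=\bar c\,v$. Lemma~\ref{lem:hecke} now reads
\[
\varepsilon\,|c|^2=\xi_t(\varpi)/q .
\]
Thus $\varepsilon=\xi_t(\varpi)$.
\end{proof}

\section{Tables}\label{sec:tables}
These are the tables of \cite{R} for $\mu_0=1$. In general one twists each entry by
$\wt\mu_0\circ\simi$, which on $H$ is $(a,b)\mapsto\wt\mu_0(\det a)$. We abbreviate
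$\alpha=\wt\mu_1$, $\beta=\wt\mu_2$ and $\eta=\wt\xi$.

\textit{Table~\ref{tab:K}.} The central character of $\res_\sK(\rho)$ is the reduction of that
of $\rho$. For even $q$ it suffices to list the restriction to $\Sp(4,q)$, because
$\GSp(4,q)=\FF_q^\times\times\Sp(4,q)$. The entries in rows I, II, III, VII and X are the
names of the corresponding induced characters in \cite{Sh} and \cite{En}.

The parameters are as in \cite{R}. Let $\Lambda$ be a character of $\FF_{q^2}^\times$ attached
to $\wt\pi$. For odd $q$ write $\Lambda(x)=\omega_\Lambda(x^{q-1})$ in type XI, and
$\Lambda(x)=\lambda'(x^{(q+1)/2})$ in type IX with $\xi=\xi_t$. For even $q$ let $\hat\theta$
generate the characters of $\FF_{q^2}^\times$. Write
$\wt\mu_i=\hat\theta^{k_i}|_{\FF_q^\times}$ and $\Lambda=\hat\theta^l$. Put
$l'=l\bmod(q+1)$ and, in type XI, $l=(q-1)l''$.

\textit{Table~\ref{tab:BPQ}.} In rows II and III, $Z=\St$ for subtype a and $Z=\one$ for
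subtype b. The central character of $\pi$ is $\omega_\pi$, and
\begin{align*}
\mathsf A(\alpha,\beta)&=\alpha\bx\beta\bx1+\alpha\bx\beta^{-1}\bx\beta
 +\alpha^{-1}\bx\beta\bx\alpha+\alpha^{-1}\bx\beta^{-1}\bx\alpha\beta,\\
\mathsf B(\alpha,\beta)&=\alpha\bx(\beta\times1)+\alpha^{-1}\bx(\alpha\beta\times\alpha),\\
\mathsf C(\alpha,\beta,\gamma)&=(\alpha\times\beta)\bx\gamma
 +(\alpha^{-1}\times\beta)\bx\alpha\gamma,\\
\mathsf D(\alpha)&=\alpha\bx1\bx1+\alpha^{-1}\bx1\bx\alpha
 +1\bx\alpha\bx1+1\bx\alpha^{-1}\bx\alpha.
\end{align*}

\textit{Table~\ref{tab:J}.} The notation is that of Section~\ref{ss:finite}, with
$\kappa=1\times\lambda_0$. The upper signs apply if $\xi_t(\varpi)=1$ and the lower signs if
$\xi_t(\varpi)=-1$.

\begin{table}[p]
\caption{Restriction at the hyperspecial subgroup $\sK$.}\label{tab:K}
\small
\[
\begin{array}{lllll}
\toprule
\text{type}&\rho&q\text{ odd (Shinoda)}&q\text{ even (Enomoto)}&\text{dimension}\\
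\midrule
\mathrm{I}&\mu_1\times\mu_2\rtimes1&X_1(\alpha,\beta,1)&\chi_1(k_1,k_2)&(q+1)^2(q^2+1)\\
\mathrm{IIa}&\mu_1\St\rtimes1&\chi_4(\alpha,1)&\chi_{10}(k_1)&q(q+1)(q^2+1)\\
\mathrm{IIb}&\mu_1\one\rtimes1&\chi_3(\alpha,1)&\chi_6(k_1)&(q+1)(q^2+1)\\
\mathrm{IIIa}&\mu_1\rtimes\St&\chi_2(\alpha,1)&\chi_{11}(k_1)&q(q+1)(q^2+1)\\
\mathrm{IIIb}&\mu_1\rtimes\one&\chi_1(\alpha,1)&\chi_7(k_1)&(q+1)(q^2+1)\\
\mathrm{IVa}&\St_G&\theta_5&\theta_4&q^4\\
\mathrm{IVb}&L(\nu^2,\nu^{-1}\St)&\theta_1+\theta_3&\theta_1+\theta_2&q^3+q^2+q\\
\mathrm{IVc}&L(\nu^{3/2}\St,\nu^{-3/2})&\theta_1+\theta_4&\theta_1+\theta_3&q^3+q^2+q\\
\mathrm{IVd}&\one_G&\theta_0&\theta_0&1\\
\mathrm{Va},\ \xi_u&\delta([\xi,\nu\xi],\nu^{-1/2})&\theta_4+\theta_5&\theta_3+\theta_4
 &q^4+q(q^2+1)/2\\
\mathrm{Va},\ \xi_t&&\tau_3&-&q^2(q^2+1)\\
\mathrm{Vb},\ \xi_u&L(\nu^{1/2}\xi\St,\nu^{-1/2})&\theta_1&\theta_1&q(q+1)^2/2\\
\mathrm{Vb},\ \xi_t&&\tau_2&-&q(q^2+1)\\
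\mathrm{Vc},\ \xi_u&L(\nu^{1/2}\xi\St,\nu^{-1/2}\xi)&\theta_1&\theta_1&q(q+1)^2/2\\
\mathrm{Vc},\ \xi_t&&\lambda_0\tau_2&-&q(q^2+1)\\
\mathrm{Vd},\ \xi_u&L(\nu\xi,\xi\rtimes\nu^{-1/2})&\theta_0+\theta_3&\theta_0+\theta_2
 &1+q(q^2+1)/2\\
\mathrm{Vd},\ \xi_t&&\tau_1&-&q^2+1\\
\mathrm{VIa}&\tau(S,\nu^{-1/2})&\theta_1+\theta_5&\theta_1+\theta_4&q^4+q(q+1)^2/2\\
\mathrm{VIb}&\tau(T,\nu^{-1/2})&\theta_3&\theta_2&q(q^2+1)/2\\
\mathrm{VIc}&L(\nu^{1/2}\St,\nu^{-1/2})&\theta_4&\theta_3&q(q^2+1)/2\\
\mathrm{VId}&L(\nu,1\rtimes\nu^{-1/2})&\theta_0+\theta_1&\theta_0+\theta_1&1+q(q+1)^2/2\\
\midrule
\mathrm{VII}&\mu_1\rtimes\pi&X_3(\Lambda,\alpha)&\chi_3(k_1,l')&q^4-1\\
\mathrm{VIIIa}&\tau(S,\pi)&\chi_8(\Lambda)&\chi_{13}(l')&q(q-1)(q^2+1)\\
\mathrm{VIIIb}&\tau(T,\pi)&\chi_7(\Lambda)&\chi_9(l')&(q-1)(q^2+1)\\
\mathrm{IXa},\ \xi_u&\delta(\nu\xi,\nu^{-1/2}\pi)&\chi_8(\Lambda)&\chi_{13}(l')
 &q(q-1)(q^2+1)\\
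\mathrm{IXa},\ \xi_t&&\tau_5(\lambda')&-&q^2(q^2-1)\\
\mathrm{IXb},\ \xi_u&L(\nu\xi,\nu^{-1/2}\pi)&\chi_7(\Lambda)&\chi_9(l')&(q-1)(q^2+1)\\
\mathrm{IXb},\ \xi_t&&\tau_4(\lambda')&-&q^2-1\\
\midrule
\mathrm{X}&\pi\rtimes1&X_2(\Lambda,1)&\chi_2(l)&q^4-1\\
\mathrm{XIa}&\delta(\nu^{1/2}\pi,\nu^{-1/2})&\chi_6(\omega_\Lambda,1)&\chi_{12}(l'')
 &q(q-1)(q^2+1)\\
\mathrm{XIb}&L(\nu^{1/2}\pi,\nu^{-1/2})&\chi_5(\omega_\Lambda,1)&\chi_8(l'')&(q-1)(q^2+1)\\
\bottomrule
\end{array}
\]
\end{table}

\begin{table}[p]
\caption{Restriction at the non-maximal parahorics.}\label{tab:BPQ}
\small
\[
\begin{array}{llll}
\toprule
\text{type}&\res_\sB(\rho)&\res_\sQ(\rho)&\res_\sP(\rho)\\
\midrule
\mathrm{I}&\mathsf A(\alpha,\beta)+\mathsf A(\beta,\alpha)
 &\mathsf B(\alpha,\beta)+\mathsf B(\beta,\alpha)
 &\mathsf C(\alpha,\beta,1)+\mathsf C(\alpha,\beta^{-1},\beta)\\
\mathrm{IIa,b}&\mathsf A(\alpha,\alpha)&\mathsf B(\alpha,\alpha)
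 &\alpha Z\bx1+\alpha^{-1}Z\bx\alpha^2\\
&&&\quad+\,(\alpha\times\alpha^{-1})\bx\alpha\\
\mathrm{IIIa,b}&\mathsf D(\alpha)&\alpha\bx Z+\alpha^{-1}\bx\alpha Z&\mathsf C(\alpha,1,1)\\
&&\quad+\,1\bx(\alpha\times1)&\\
\mathrm{IVa}&1\bx1\bx1&1\bx\St&\St\bx1\\
\mathrm{IVb}&3(1\bx1\bx1)&1\bx(\one+2\,\St)&(2\cdot\one+\St)\bx1\\
\mathrm{IVc}&3(1\bx1\bx1)&1\bx(2\cdot\one+\St)&(\one+2\,\St)\bx1\\
\mathrm{IVd}&1\bx1\bx1&1\bx\one&\one\bx1\\
\mathrm{Va}&\eta\bx\eta\bx(1+\eta)&\eta\bx(\eta\times1)&\eta\St\bx1+\eta\St\bx\eta\\
\mathrm{Vb}&\eta\bx\eta\bx(1+\eta)&\eta\bx(\eta\times1)&\eta\St\bx1+\eta\one\bx\eta\\
\mathrm{Vc}&\eta\bx\eta\bx(1+\eta)&\eta\bx(\eta\times1)&\eta\one\bx1+\eta\St\bx\eta\\
\mathrm{Vd}&\eta\bx\eta\bx(1+\eta)&\eta\bx(\eta\times1)&\eta\one\bx1+\eta\one\bx\eta\\
\mathrm{VIa}&3(1\bx1\bx1)&1\bx(\one+2\,\St)&(\one+2\,\St)\bx1\\
\mathrm{VIb}&1\bx1\bx1&1\bx\St&\one\bx1\\
\mathrm{VIc}&1\bx1\bx1&1\bx\one&\St\bx1\\
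\mathrm{VId}&3(1\bx1\bx1)&1\bx(2\cdot\one+\St)&(2\cdot\one+\St)\bx1\\
\midrule
\mathrm{VII}&0&\alpha\bx\wt\pi+\alpha^{-1}\bx\alpha\wt\pi&0\\
\mathrm{VIIIa,b}&0&1\bx\wt\pi&0\\
\mathrm{IXa,b}&0&\eta\bx\wt\pi&0\\
\midrule
\mathrm{X}&0&0&\wt\pi\bx1+\wt\pi^\vee\bx\wt\omega_\pi\\
\mathrm{XIa,b}&0&0&\wt\pi\bx1\\
\bottomrule
\end{array}
\]
\end{table}

\begin{table}[p]
\caption{Restriction at the paramodular subgroup $\sJ$.}\label{tab:J}
\small
\[
\begin{array}{lll}
\toprule
\text{type}&\res_\sJ(\rho)&\text{dimension}\\
\midrule
\text{I}&[1\times\alpha,1\times\beta]+[1\times\beta,1\times\alpha]&2(q+1)^2\\
\text{IIa, IIb}&[1\times\alpha,1\times\alpha]&(q+1)^2\\
\text{IIIa}&[1\times\alpha,\St]+[\St,1\times\alpha]&2q(q+1)\\
\text{IIIb}&[1\times\alpha,\one]+[\one,1\times\alpha]&2(q+1)\\
\text{IVa, VIb}&[\St,\St]&q^2\\
\text{IVb, VIa}&[\St,\St]+[\one,\St]+[\St,\one]&q^2+2q\\
\text{IVc, VId}&[\one,\one]+[\one,\St]+[\St,\one]&2q+1\\
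\text{IVd, VIc}&[\one,\one]&1\\
\text{Va, Vd with }\xi_u&[\one,\St]+[\St,\one]&2q\\
\text{Vb, Vc with }\xi_u&[\one,\one]+[\St,\St]&q^2+1\\
\text{Va, Vd with }\xi_t&[\kappa,\kappa]_\pm&(q+1)^2/2\\
\text{Vb, Vc with }\xi_t&[\kappa,\kappa]_\mp&(q+1)^2/2\\
\midrule
\text{VII}&[1\times\alpha,\wt\pi]+[\wt\pi,1\times\alpha]&2(q^2-1)\\
\text{VIIIa, and IXb with }\xi_u&[\one,\wt\pi]+[\wt\pi,\one]&2(q-1)\\
\text{VIIIb, and IXa with }\xi_u&[\St,\wt\pi]+[\wt\pi,\St]&2q(q-1)\\
\text{IXa with }\xi_t&[\kappa,\wt\pi]_\mp+[\wt\pi,\kappa]_\mp&q^2-1\\
\text{IXb with }\xi_t&[\kappa,\wt\pi]_\pm+[\wt\pi,\kappa]_\pm&q^2-1\\
\midrule
\text{X, XIa, XIb}&0&0\\
\bottomrule
\end{array}
\]
\end{table}

\clearpage
\end{document}
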